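\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\s}{\sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The $11/8$ inequality and local torus actions]{The $11/8$ inequality
for spin four-manifolds with local torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: spin $4$-manifolds, $11/8$ conjecture, $T$-structures,
connected sums along tori.}

\begin{document}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{abstract}
We prove the $11/8$ conjecture, $b_2\geq\frac{11}{8}|\s|$, for every closed
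spin $4$-manifold which admits a $T$-structure, with no condition on the
fundamental group. This determines the homeomorphism types of simply
connected $4$-manifolds with a $T$-structure. We also give a gluing result
along $3$-tori, which extends the inequality to sums of such manifolds with
symplectic and Einstein pieces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The subject of this paper is the intersection form of a spin $4$-manifold
assembled from pieces with circle or torus symmetry. Cutting and regluing
along a surface times a circle is a basic source of new $4$-manifolds. For
surfaces of genus $g\geq 2$, its effect on the Seiberg-Witten invariants was
studied by Mu\~noz and Wang~\cite{MW}. A connected sum along a surface of
genus $g$ adds $4g-4$ to the Euler characteristic and nothing to the
signature. So if one looks for manifolds with large signature and small
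second Betti number, the delicate gluings are those along tori and spheres.
These are the ones treated here.

We first fix some notation. Manifolds are smooth unless stated otherwise,
$4$-manifolds are oriented, and homology has real coefficients. For a compact
$4$-manifold $P$ we write $\chi(P)$ for the Euler characteristic, $\s(P)$ for
the signature and $b^+(P)$ for the positive index of the intersection form.
The $11/8$ conjecture of Matsumoto~\cite{M1} asserts that every closed spin
$4$-manifold $X$ satisfies
\begin{equation}
\label{eqn:118}
  b_2(X)\geq \tfrac{11}{8}\,|\s(X)|.
\end{equation}
If $X$ is oriented so that $\s(X)\leq 0$, this says that
$$
  \delta(X)=b^+(X)+\tfrac{3}{16}\,\s(X)
$$
is non-negative. Connected sums of $K3$ surfaces give equality.

All known general bounds have slope $10/8$. Furuta~\cite{Fu} proved
$b_2\geq\frac{10}{8}|\s|+2$ for $\s\neq0$, and Hopkins, Lin, Shi and
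Xu~\cite{HLSX} found the limit of his method. The simple type question
recorded in~\cite{MW} has recently been answered by He, Li and Wang
(see~\cite[theorem 2.1]{LQ}), and Liu and Qin deduce from it that
\eqref{eqn:118} holds for $|\s|\leq 64$ \cite[corollary C]{LQ}. For unbounded
signature, Bauer~\cite{Ba} proposed to cut a hypothetical counterexample into
small pieces along homology spheres. Manolescu~\cite{Ma} and
Hakamada~\cite{Ha} exclude such decompositions for certain classes of homology
spheres.

We prove the conjecture for the following class, which goes back to Cheeger
and Gromov~\cite{CG} and is a $4$-dimensional counterpart of the class of
graph manifolds.

\begin{defn}
A {\em $T$-structure\/} on a manifold is a finite cover by connected open sets
$U_i$, together with an effective smooth action of a torus $T_i$ of positive
dimension on each $U_i$, such that every $U_i\cap U_j$ is invariant under
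$T_i$ and $T_j$ and the two actions commute on it.
\end{defn}

Fixed points are allowed. Paternain and Petean~\cite{PP} showed that all
compact complex elliptic surfaces have $T$-structures and that the class is
closed under connected sums. It also contains every $4$-manifold with a
non-trivial circle action. In particular it contains all the connected sums of
$K3$ surfaces, and its members can have arbitrarily negative Euler
characteristic. Our main result is the following.

\begin{thm}
\label{thm:main1}
Let $X$ be a closed connected spin $4$-manifold which admits a $T$-structure.
Then $b_2(X)\geq\frac{11}{8}|\s(X)|$.
\end{thm}

Simply connected $4$-manifolds with a global torus or circle action were
classified by Orlik and Raymond~\cite{OR} and by Fintushel~\cite{Fi}. For
local actions we obtain the classification up to homeomorphism. The existence
part is due to~\cite{PP}.

\begin{cor}
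\label{cor:main2}
A closed simply connected topological $4$-manifold has a smooth structure
admitting a $T$-structure if and only if it is homeomorphic to $S^4$ or to a
connected sum of copies of $\CP^2$, $S^2\x S^2$ and $K3$, each taken with
either orientation.
\end{cor}

Hence the $11/8$ conjecture for simply connected manifolds is equivalent to
the statement that every closed simply connected smooth $4$-manifold is
homeomorphic to one with a $T$-structure.

In section~\ref{sec:5} we allow pieces without symmetry.

\begin{thm}
\label{thm:main3}
Let $X$ be a closed spin $4$-manifold, oriented so that $\s(X)\leq0$. Suppose
that $X$ is cut along disjoint $3$-tori into connected pieces $P$, each of
which satisfies one of the following conditions.
\begin{enumerate}
\item The interior of $P$ has a $T$-structure in which a collar of each
boundary torus, with $T^3$ acting by translations, is one of the charts.
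\item $2\chi(P)+3\s(P)\geq0$.
\item $\s(P)\geq 8\,b_0(\bd P)-64$.
\end{enumerate}
Then $b_2(X)\geq\frac{11}{8}|\s(X)|$.
\end{thm}

The gluing maps are arbitrary. Condition (b) holds for the exterior of any
collection of disjoint tori of self-intersection zero in a minimal symplectic
manifold with $b^+>1$, by~\cite{Ta}, or in an Einstein manifold, by the
Hitchin-Thorpe inequality.

These results fall short of the full conjecture. Not every $4$-manifold has a
$T$-structure; surfaces of general type have none~\cite{PP}~\cite{Le}. Nor do
we treat the more general $F$-structures of~\cite{CG}, whose orbits may be
flat manifolds other than tori.

To prove theorem~\ref{thm:main1} we split $X$ into pieces with a local action
of a circle or of a $2$-torus. We call this a standard decomposition
(definition~\ref{def:standard}). A piece is {\em even\/} if its action lifts
to the spin structure, and a {\em cluster\/} is a connected component of the
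union of the even pieces. To each cluster $C$ we attach a number $N(C)$, read
off from the monodromies of its torus fibrations (see~\eqref{eqn:N}).

\begin{thm}
\label{thm:main4}
Let $X$ be a closed spin $4$-manifold with a standard decomposition. Then
$N(C)$ is an even integer for every cluster $C$, and
$$
  \s(X)=-8\sum_C N(C),\qquad\quad
  b^+(X)\geq\sum_{N(C)>0}\bigl(2N(C)-1\bigr).
$$
\end{thm}

So a cluster with $N=N(C)>0$ contributes at least as much to $b^+$ as the
elliptic surface $E(N)$ would, however it is attached to the rest of $X$. The
constant $11/8$ comes from the inequality $2N-1\geq\frac32N$ for $N\geq2$.
Theorem~\ref{thm:main4} will follow from propositions~\ref{prop:signature},
\ref{prop:even} and~\ref{prop:bplus}. Its proof uses no gauge theory.

The concentration of the signature on the even pieces is in the spirit of the
localization of the Dirac index by Fujita, Furuta and Yoshida~\cite{FFY},
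although we derive it by cutting and pasting from the vanishing theorem of
Atiyah and Hirzebruch~\cite{AH}.

\section{Review of torus actions and $T$-structures}
\label{sec:2}

\subsection{Twisted actions and spin structures}
\label{subsec:2.1}

A {\em twisted $T^d$-action\/} on a manifold $\Omega$ is a sheaf of vector
fields such that $\Omega$ is covered by connected open sets, on each of which
the sheaf is the constant sheaf of generators of an effective action of $T^d$.
The generators whose time one flow is the identity form a local system of
lattices $\Lambda$, which is pulled back from the orbit space. The slice
theorem and invariant cut-off functions are available as for ordinary actions.
A twisted circle action becomes an ordinary one on a double cover.

For a twisted $T^2$-action on a $4$-manifold, the orbit space is a surface
with boundary~\cite{OR}. Its interior points are free orbits, apart from
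isolated {\em exceptional\/} orbits with finite stabilizer. Its boundary
points are the {\em singular\/} orbits. These are circles whose stabilizer is
a circle, and isolated fixed points.

We regard a spin structure as a double cover of the bundle of oriented frames.
A circle action moves a frame along a loop. The action is {\em even\/} if this
loop lifts to a closed loop, and {\em odd\/} otherwise. For a twisted action
on a connected spin manifold, parity is a homomorphism
$\varphi:\Lambda\to\ZZ/2$ which is invariant under monodromy. We call the
twisted action even if $\varphi=0$.

A spin structure on the complement of a surface in a $4$-manifold extends over
the surface if and only if the rotation of the normal discs is odd. Therefore
an even twisted circle action has only isolated fixed points, and an even
twisted $T^2$-action has no singular orbits.

\subsection{Signatures and Betti numbers}
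\label{subsec:2.2}

We use freely the additivity of $\s$ and $\chi$ under gluing along boundary
components, their multiplicativity under finite covers of closed manifolds,
and Rokhlin's theorem that $16$ divides the signature of a closed spin
$4$-manifold. We also need the following results.

\begin{thm}[\cite{AH}]
\label{thm:AH}
Let $X$ be a closed $4$-manifold with a twisted circle action. Then $\chi(X)$
is the Euler characteristic of the fixed set, and $\s(X)$ is a sum of signs,
one for each isolated fixed point. If $X$ is spin then $\s(X)=0$.
\hfill$\Box$
\end{thm}

The twisted case follows from the usual one by passing to the double cover.

\begin{thm}[\cite{Me}, \cite{M2}]
\label{thm:Meyer}
A genus one achiral Lefschetz fibration over a closed oriented surface, with
$n_+$ positive and $n_-$ negative critical points, has signature
$-\frac23(n_+-n_-)$.
\hfill$\Box$
\end{thm}

For a compact $4$-manifold $P$ put $K(P)=\ker(H_1(\bd P)\to H_1(P))$. This is
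the annihilator of the image of $H^1(P)$ in $H^1(\bd P)$. By duality, its
dimension is the nullity of the intersection form of $P$.

\begin{lem}
\label{lem:homology}
{\rm (a)} If $X=P_1\cup_YP_2$ is closed, with $Y=\bd P_1=-\bd P_2$, then
$$
  b^+(X)=b^+(P_1)+b^+(P_2)+\dim\bigl(K(P_1)\cap K(P_2)\bigr).
$$
{\rm (b)} If $P$ is compact and connected, then
$$
  2b^+(P)=\chi(P)+\s(P)-2+2b_1(P)+b_0(\bd P)-b_1(\bd P).
$$
\end{lem}

\begin{proof}
(a) Let $I\subset J\subset H_2(X)$ be the images of $H_2(Y)$ and of
$H_2(P_1)\oplus H_2(P_2)$. Intersection with $Y$ is a map $H_2(X)\to H_1(Y)$
with kernel $J$ and image $K(P_1)\cap K(P_2)$. So $J=I^\perp$, and $I$ is
isotropic of dimension $\dim(K(P_1)\cap K(P_2))$. Hence $b^+(X)$ is $\dim I$
plus the positive index of $J$, which is $b^+(P_1)+b^+(P_2)$.

(b) This is clear if $P$ is closed. Otherwise
$$
  b_3(P)=\dim H_1(P,\bd P)=b_1(P)-b_1(\bd P)+\dim K(P)+b_0(\bd P)-1.
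$$
Combine this with $\chi=1-b_1+b_2-b_3$ and $2b^+=b_2-\dim K(P)+\s$.
\end{proof}

\subsection{Standard decompositions}
\label{subsec:2.3}

\begin{defn}
\label{def:standard}
A {\em standard decomposition\/} of a closed $4$-manifold $X$ is a splitting
$X=E\cup Q$ into compact, possibly empty, $4$-manifolds which meet along their
common boundary, with a twisted $T^2$-action near $E$ preserving $E$ and a
twisted circle action near $Q$ preserving $Q$. We require that along $\bd Q$
the circle is a subgroup of the torus and there are no exceptional orbits. The
components of $E$ and of $Q$ are the {\em pieces}.
\end{defn}

The orbit space of a component $Y$ of $\bd Q$ under the torus is an arc or a
circle. In the first case we call $Y$ {\em spherical}. It is then a union of
two solid tori with an ordinary $T^2$-action, so it is $S^3$, a lens space or
$S^1\x S^2$. In the second case we call $Y$ {\em toral}. It is then a torus
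bundle over the circle whose monodromy lies in $SL(2,\ZZ)$ and preserves a
line.

\begin{prop}
\label{prop:standard}
Let $X$ be a closed connected spin $4$-manifold with a $T$-structure and
$\s(X)\neq0$. Then $X$ has a standard decomposition.
\end{prop}

\begin{proof}
Replacing each torus by a subgroup, we may suppose that $T_i$ is a circle,
with generator $\xi_i$. From now on we allow disconnected charts.

First we show that the charts can be shrunk (compare the regular atlases
of~\cite{CG}). For a non-empty set of indices $I$, the torus
$T^I=\prod_{i\in I}T_i$ acts on $U_I=\bigcap_{i\in I}U_i$. Choose
$T_i$-invariant open sets $O_{\{i\}}\Subset U_i$ which cover $X$. For
$|I|\geq2$, define $O_I\Subset U_I$ inductively as the $T^I$-saturation of the
union of the sets $O_J\cap O_{J'}$, where $J,J'$ are proper subsets of $I$
with union $I$. Then $O_J\cap O_{J'}\subset O_{J\cup J'}$ for all $J,J'$. So
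for each $x$ there is a largest set $I(x)$ with $x\in O_{I(x)}$. If $y$ lies
in the $T^{I(x)}$-orbit of $x$ then $I(y)\supset I(x)$, and by symmetry
$I(y)=I(x)$. Thus the sets $V_i=\bigcup_{I\ni i}O_I\Subset U_i$ again form a
$T$-structure. Repeating the construction gives a third one, with charts
$V_i'\Subset V_i$.

Let $r_U(x)$ be the dimension of the span of the germs at $x$ of those $\xi_i$
with $x\in U_i$, and define $r_V$ and $r_{V'}$ likewise. A linear relation
among the germs of the $\xi_i$, $i\in I$, holds on a whole component of $U_I$.
Hence, inside any invariant open set where $r_U\leq d$, the set $\{r_U=d\}$ is
open and carries a twisted $T^d$-action. Moreover the closure of
$\{r_V\geq d\}$ lies in $\{r_U\geq d\}$. The same remarks apply to $V$ and
$V'$.

Next we remove the points of rank greater than two. If $r_U\geq4$ somewhere
then $X=T^4$, which is excluded. So $\Omega=\{r_U=3\}$ has a twisted
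$T^3$-action, whose orbit space is a $1$-manifold with boundary. If $\Omega=X$
then $X$ fibres over the circle or has a $T^3$-action, and $\s(X)=0$. Thus no
component of the orbit space is compact. Choose a compact invariant set
$R\subset\Omega$, lying over finitely many closed intervals, whose interior
contains the closure of $\{r_V=3\}$. Each component of $R$ has an ordinary
$T^3$-action and at most two boundary components. Each boundary component
$H\cong T^3$ has an outer collar $H\x(0,1)\subset\Omega$ on which $r_V\leq2$.

We claim that on some subcollar $H\x(t_0,t_1)$ all the germs of the
$\xi_i|_{V_i}$ lie in one rational plane $\Pi_H$ of the Lie algebra of $T^3$.
If $r_V=1$ throughout the collar, they all lie in one line and this is clear.
Otherwise let $x\in H\x\{t\}$ be a point at which they span a plane $\Pi_H$.
The orbit of $x$ is a coset of a $2$-torus. An orbit of some $\xi_i|_{V_i}$ in
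$H\x\{t\}$ transverse to $\Pi_H$ would meet this coset, at a point where
$r_V=3$. So there is no such orbit. The same holds for nearby values of $t$,
with the same plane, and the claim follows.

Let $S$ be the union of these subcollars, and enlarge $R$ so that its boundary
lies in $S$. Two rational planes in $\RR^3$ share a rational line. So on each
component of $R$ we can choose a circle subgroup tangent to the planes $\Pi_H$
of its boundary components. The open set
$$
  \Omega_2=S\cup\bigl(\{r_V=2\}\setminus R\bigr)
$$
has a twisted $T^2$-action, given on $S$ by the planes $\Pi_H$. The closure
$Z$ of $\{r_{V'}=2\}\setminus R$ is a compact invariant subset of $\Omega_2$.
The open set $\Omega_1=X\setminus(Z\cup\bd R)$ has a twisted circle action,
given by the chosen circles inside $R$ and by the $\xi_i|_{V_i'}$ outside $R$.
On $\Omega_1\cap\Omega_2$ the circle is a subgroup of the torus.

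Finally take an invariant function $f$ with compact support in $\Omega_2$,
equal to $1$ on $Z\cup\bd R$, and extend it by zero. It is also invariant
under the circle action on $\Omega_1$. For a generic $c\in(0,1)$, the sets
$E=\{f\geq c\}$ and $Q=\{f\leq c\}$ form a standard decomposition.
\end{proof}

\section{The signature of a standard decomposition}
\label{sec:3}

In this section $X=E\cup Q$ is a closed spin $4$-manifold with a standard
decomposition.

Let $Y$ be a toral component of $\bd Q$, oriented as a boundary of $Q$. The
twisted circle action makes $Y$ a circle bundle over a surface $\Sigma$, which
is a torus or a Klein bottle. Let $D(Y)$ be the associated disc bundle,
oriented so that $\bd D(Y)=Y$. We write $b(Y)\in\ZZ$ for its normal Euler
number and put
$$
  s(Y)=\s(D(Y))=
  \begin{cases}
    \operatorname{sign}b(Y), & \text{if $\Sigma$ is a torus,}\\
    0, & \text{if $\Sigma$ is a Klein bottle.}
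  \end{cases}
$$

We shall use a cobordism which removes the Euler number. It is familiar from
almost toric geometry~\cite{Sy}. Write $b=b(Y)$. Blow up $D(Y)$ equivariantly
at $|b|$ points of the zero section, using $\overline{\CP}{}^2$ if $b>0$ and
$\CP^2$ if $b<0$. The proper transform of the zero section has normal Euler
number zero. Let $L(Y)$ be the complement of an invariant tubular
neighbourhood of it, and let $Y_0$ be the new boundary component. Then
\begin{equation}
\label{eqn:L}
  \s(L(Y))=s(Y)-b(Y).
\end{equation}
The twisted circle action on $L(Y)$ is free away from $|b|$ fixed points, and
the quotient is $\Sigma\x[0,1]$. For $b>0$ the action near a fixed point is
$(z,w)\mapsto(e^{it}z,e^{-it}w)$, with quotient map $(zw,|z|^2-|w|^2)$. For
$b<0$ the orientation is reversed. The torus fibration of $Y$ makes $\Sigma$ a
circle bundle over $S^1$. Composing with this projection, we obtain a genus
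one Lefschetz fibration $L(Y)\to S^1\x[0,1]$. It has $|b|$ critical points,
all of the sign of $b$, and its vanishing cycles are orbits. So $Y_0$ has
monodromy $\pm1$ and $Y$ has monodromy $\pm\tau_v^{\,b}$, where $\tau_v$ is
the Dehn twist along the generator $v\in\Lambda$ of the circle.

If the circle is odd, the spin structure of $Y$ extends over $D(Y)$. If it is
even, the spin structure extends over $L(Y)$. Indeed, $L(Y)$ is obtained from
a collar of $Y$ by attaching $2$-handles along orbits, with framings which
differ by $\pm1$ from the framing given by the action.

\begin{lem}
\label{lem:E}
Let $E_1$ be a component of $E$ without singular orbits. Then $\chi(E_1)=0$
and
$$
  \s(E_1)=\sum_{Y\subset\bd E_1}\Bigl(\tfrac13\,b(Y)-s(Y)\Bigr).
$$
If $E_1$ is not even, then
$\sum_{Y\ \mathrm{odd}}b(Y)=2\sum_{Y\ \mathrm{even}}b(Y)$, where the
components of $\bd E_1$ are sorted by the parity of their circles.
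\end{lem}

\begin{proof}
All orbits are tori, so $\chi(E_1)=0$. The orientation cover of the orbit
space is trivial over each boundary circle. Passing to it doubles all the
quantities involved, so we may suppose that the orbit space is oriented.

The monodromy around an exceptional orbit is trivial. We replace its
neighbourhood by a trivially fibred $T^2\x D^2$, which does not change the
signature. Attach $L(Y)$ to each boundary component. If $Y_0$ has monodromy
$1$, fill it with $T^2\x D^2$. If it has monodromy $-1$, fill it with half of
the rational elliptic surface, which has six positive critical points and
signature $-4$. If this second case occurs $k$ times, theorem~\ref{thm:Meyer}
and~\eqref{eqn:L} give
$$
  \s(E_1)+\sum\bigl(s(Y)-b(Y)\bigr)-4k=-\tfrac23\Bigl(\sum b(Y)+6k\Bigr).
$$
This is the signature formula.

If $\varphi\neq0$, the monodromy lies in the stabilizer $\Gamma$ of $\varphi$
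in $SL(2,\ZZ)$, which is conjugate to $\Gamma_0(2)$. The group $\Gamma/\pm1$
is the orbifold fundamental group of a sphere with two punctures and one cone
point of order two. The loops around the punctures represent the conjugacy
classes of $\tau_v$, for $v$ primitive and even, and of $\tau_w^2$, for $w$
primitive and odd. Hence there is a homomorphism $h:\Gamma\to\ZZ$ with
$h(-1)=0$, $h(\tau_v)=1$ and $h(\tau_w^2)=-1$ for all such $v$ and $w$. The
product of the boundary monodromies is a product of commutators. Applying $h$
gives the last statement.
\end{proof}

\begin{lem}
\label{lem:Q}
Let $Q_1$ be a component of $Q$ all of whose boundary components are toral.
Then
$$
  \s(Q_1)=
  \begin{cases}
    \sum_{Y\subset\bd Q_1}s(Y), & \text{if $Q_1$ is odd,}\\[2pt]
    \sum_{Y\subset\bd Q_1}\bigl(s(Y)-b(Y)\bigr), & \text{if $Q_1$ is even.}
  \end{cases}
$$
\end{lem}

\begin{proof}
If $Q_1$ is odd, attach $-D(Y)$ to each $Y$. The result is a closed spin
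manifold with a twisted circle action, so its signature is zero by
theorem~\ref{thm:AH}.

If $Q_1$ is even, attach $-L(Y)$ to each $Y$ to get a spin manifold $Q'$. By
\eqref{eqn:L} we have to show that $\s(Q')=0$. Let $Q''$ be the double cover
on which the action is untwisted. The cover extends over the disc bundles with
Euler number zero bounded by the $Y_0$. These disc bundles and their covers
have signature zero, so $\s(Q'')=2\s(Q')$.

Each boundary component of $Q''$ is $S^1\x T^2$, with the circle acting on the
first factor. Reflecting one coordinate of $T^2$ is equivariant, reverses the
orientation and preserves every spin structure. Gluing two copies of $Q''$ by
these reflections, we get a closed spin manifold with a circle action and
signature $2\s(Q'')$. This vanishes by theorem~\ref{thm:AH}.
\end{proof}

\begin{lem}
\label{lem:cap}
Let $Y$ be a spin $3$-manifold with an effective $T^2$-action whose orbit
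space is an arc, with circle stabilizers at both ends. Then $Y$ is the
equivariant spin boundary of a spin $4$-manifold with a $T^2$-action whose
orbit space is a disc.
\end{lem}

\begin{proof}
The spin structure is determined by $\varphi:\ZZ^2\to\ZZ/2$. The generators
$u,u'$ of the two stabilizers are odd. Join them by a path in the Farey graph,
whose vertices are the primitive vectors up to sign and whose edges are the
bases of $\ZZ^2$. The neighbours of an even vertex are all odd and they form a
path, so we can avoid the even vertices. We get odd vectors
$u=u_0,u_1,\ldots,u_m=\pm u'$, consecutive ones forming a basis. Consider the
$T^2$-manifold over a polygon with sides labelled $u_0,\ldots,u_m$ and one
unlabelled side. Its boundary is $Y$. The spin structure defined by $\varphi$
on its free part extends over the singular orbits, because every $u_j$ is odd.
\end{proof}

An even component of $E$ has no singular orbits. So its boundary components
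are toral, and the components of $Q$ adjacent to it are even. For a cluster
$C$ we define
\begin{equation}
\label{eqn:N}
  N(C)=\frac1{12}\sum_Y b(Y),
\end{equation}
where $Y$ runs over the boundary components of those components of $E$ which
lie in $C$.

\begin{prop}
\label{prop:signature}
We have $\s(X)=-8\sum_CN(C)$.
\end{prop}

\begin{proof}
Suppose that we cut $X$ along a $3$-manifold as in lemma~\ref{lem:cap}, and
close the two new boundaries with the filling given there and with its mirror
image. The result is spin and has the same signature. We use this operation to
remove the singular orbits of $E$. It does not affect the even components of
$E$, so it does not change $\sum N(C)$ either.

First apply it to every spherical component of $\bd Q$. The filling on the
side of $Q$ is added to $Q$, with the circle acting as a subgroup of the
torus. The other filling is added to $E$. Now each boundary circle of the
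orbit space of $E$ either consists of singular orbits or is the image of a
toral component of $\bd Q$.

Consider a component of this orbit space which has a circle of singular
orbits. It can be cut, along disjoint arcs with ends on such circles, into
discs and annuli, each annulus containing exactly one boundary circle of the
second kind. Choose the arcs away from the fixed points and the exceptional
orbits, and apply the operation to their preimages. The discs give closed spin
manifolds with a $T^2$-action. They have signature zero and we discard them.
Over an annulus the monodromy preserves the circle of the adjacent component
of $Q$. So the twisted circle action extends, and we add this part to $Q$.

We may therefore suppose that $E$ has no singular orbits. Adding up the
formulas of lemmas~\ref{lem:E} and~\ref{lem:Q}, the terms $s(Y)$ cancel and
$$
  \s(X)=\frac13\sum_{Y\ \mathrm{odd}}b(Y)-\frac23\sum_{Y\ \mathrm{even}}b(Y).
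$$
By the last statement of lemma~\ref{lem:E}, a component of $E$ which is not
even contributes zero to this sum. The even components contribute
$-8\sum N(C)$.
\end{proof}

\begin{prop}
\label{prop:even}
For every cluster $C$, the number $N(C)$ is an even integer.
\end{prop}

\begin{proof}
We close up $C$ without introducing even components of $E$. Each component $Y$
of $\bd C$ separates an even component of $Q$ from a component of $E$ which is
not even. If $Y$ is spherical, fill it using lemma~\ref{lem:cap} and add the
filling to $Q$.

If $Y$ is toral, attach $-L(Y)$ and add it to $Q$. A fibre of $Y$ contains an
odd circle. Carrying this circle, with its framing, through regular fibres of
$L(Y)$, we see that a fibre of $Y_0$ contains an odd circle $w$. As $Y_0$ has
monodromy $\pm1$, the circle $w$ defines a twisted action on $Y_0$. Attach
$Y_0\x[0,1]$, with the fibrewise torus action, as a component of $E$. It is
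not even. Then attach the disc bundle associated with $w$ as an odd component
of $Q$.

The result is a closed spin manifold with a standard decomposition. By
proposition~\ref{prop:signature} its signature is $-8N(C)$. Now apply
Rokhlin's theorem.
\end{proof}

\section{The lower bound for $b^+$}
\label{sec:4}

A cluster by itself may have $b^+(C)<2N(C)-1$. For instance, the exterior of a
regular fibre in an elliptic $K3$ surface has $b^+=2$. We first bound the
shortfall in terms of $\bd C$. Then we show that it is recovered in any closed
manifold which contains $C$.

Let $t(C)$ be the number of toral components $Y$ of $\bd C$ such that $\Sigma$
is a torus and $b(Y)\leq0$.

\begin{lem}
\label{lem:cluster}
Every cluster satisfies $b^+(C)\geq 2N(C)-1+b_1(C)-t(C)$.
\end{lem}

\begin{proof}
Let $Q_1\subset C$ be a component of $Q$. It is even, so its fixed points are
isolated. We close it up equivariantly, this time ignoring the spin structure.
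To a toral boundary component $Y$ we attach $-D(Y)$. To a component
$S^1\x S^2$ we attach $S^1\x D^3$. Any other spherical component, with either
orientation, is equivariantly the link of a cyclic quotient $\CC^2/G$, where
$G$ may be trivial. We fill it with the minimal resolution, which is negative
definite and has $\chi+\s=1$.

The fixed surfaces of the resulting closed manifold are tori, Klein bottles
and spheres. So it has $\chi+\s\geq0$, by theorem~\ref{thm:AH}. If $\ell$
denotes the number of boundary components with $b_1=0$, this says that
$$
  \chi(Q_1)+\s(Q_1)\geq\sum_{Y\subset\bd Q_1\ \mathrm{toral}}s(Y)-\ell(Q_1).
$$
Add these inequalities and the formulas of lemma~\ref{lem:E} over all the
pieces of $C$. The terms $s(Y)$ with $Y$ in the interior of $C$ cancel, and
$$
  \chi(C)+\s(C)\geq 4N(C)+\sum_{Y\subset\bd C\ \mathrm{toral}}s(Y)-\ell(C).
$$
By lemma~\ref{lem:homology}(b), $2b^+(C)$ is at least $4N(C)-2+2b_1(C)$ plus
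one term for each component $Y$ of $\bd C$. This term is $0$ if $Y$ is
spherical, and $s(Y)+1-b_1(Y)$ if $Y$ is toral. If $\Sigma$ is a Klein bottle
then $b_1(Y)=1$ and the term is $0$. If $\Sigma$ is a torus then $b_1(Y)=2$
for $b(Y)\neq0$ and $b_1(Y)=3$ for $b(Y)=0$. So the term is $0$ for $b(Y)>0$
and $-2$ for $b(Y)\leq0$.
\end{proof}

The next lemma involves neither spin structures nor group actions.

\begin{lem}
\label{lem:cup}
Let $W$ be a compact $4$-manifold. Suppose that $t$ of its boundary components
$Y_1,\ldots,Y_t$ are, as oriented manifolds, the boundaries of disc bundles
$D_j$ over $T^2$ with Euler numbers $e_j\geq0$. Then
$$
  b^+(W)+\dim K(W)\geq t.
$$
\end{lem}

\begin{proof}
Let $A\subset H^1(\bd W)$ be the image of $H^1(W)$. Its codimension is
$c=\dim K(W)$. Choose $a\in A$ which is non-zero on every boundary component
to which $A$ restricts non-trivially. Among the $Y_j$, let $z$ be the number
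on which $a$ vanishes. Of the remaining ones, let $p$ have $e_j>0$ and let $q$
have $e_j=0$. So $t=z+p+q$.

Let $H'\subset H^1(\bd W)$ consist of the classes which vanish on every
component on which $a$ vanishes, and which are proportional to $a$ on every
component other than the $Y_j$. Then $A\cap H'$ has codimension at most $c-z$
in $H'$. Restriction gives a surjection
$$
  H'\longrightarrow F_+\oplus F_0,\qquad
  F_+=\bigoplus_{e_j>0}H^1(Y_j)/\RR a,\quad
  F_0=\bigoplus_{e_j=0}H^1(Y_j)/\RR a,
$$
where the sums run over those $Y_j$ on which $a\neq0$. We have $\dim F_+=p$
and $\dim F_0=2q$. The image $I$ of $A\cap H'$ has dimension at least
$p+2q-c+z$.

The form $\sum_{e_j=0}\int_{Y_j}a\cup x\cup y$ is symplectic on $F_0$. For
$x,y\in A\cap H'$ we have $\int_{\bd W}a\cup x\cup y=0$, as the three classes
extend over $W$. The components which do not appear in $F_0$ contribute
nothing to this integral, since the three classes are linearly dependent on
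each of them. Thus the projection of $I$ to $F_0$ is isotropic, and has
dimension at most $q$. Therefore
$$
  m=\dim(I\cap F_+)\geq t-c.
$$

It remains to see that $b^+(W)\geq m$. Choose $x_1,\ldots,x_m\in A\cap H'$
which map to a basis of $I\cap F_+$. Let $W'$ be obtained from $W$ by
attaching $-D_j$ to the $p$ components which appear in $F_+$, and let
$\Sigma_j$ be the zero sections. For these components
$H^1(Y_j)=H^1(\Sigma_j)$, so $a$ and the $x_i$ are induced by closed $1$-forms
$\alpha$ and $\beta_i$ on $W'$. On each component of $\bd W'$ the class $x_i$
is a multiple of $a$. So we can choose $\beta_i$ to be a constant multiple of
$\alpha$ near that component.

The forms $\alpha\wedge\beta_i$ are then closed, have compact support in the
interior of $W'$, and have pairwise zero products. Their periods over the
$\Sigma_j$ are the coordinates of the $x_i$ in $F_+$. Hence they span an
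isotropic subspace of dimension $m$ which meets the radical of the
intersection form trivially. This gives $b^+(W')\geq m$. Finally, the
$\Sigma_j$ span a negative definite subspace, and every class orthogonal to
them comes from $H_2(W)$. So $b^+(W')=b^+(W)$.
\end{proof}

\begin{prop}
\label{prop:bplus}
We have $b^+(X)\geq\sum_{N(C)>0}(2N(C)-1)$.
\end{prop}

\begin{proof}
Let $P$ be the union of the clusters with $N(C)>0$, let $t$ be the sum of
their numbers $t(C)$, and let $W$ be the closure of $X\setminus P$. A
component $Y$ counted by $t$, when oriented as a boundary of $W$, bounds a
disc bundle over $T^2$ with Euler number $-b(Y)\geq0$. The codimension of
$K(P)$ in $H_1(\bd P)$ is at most $b_1(P)$. Lemmas~\ref{lem:homology}(a)
and~\ref{lem:cluster} give
\begin{align*}
  b^+(X)&\geq b^+(P)+b^+(W)+\dim K(W)-b_1(P)\\
        &\geq\sum_{N(C)>0}\bigl(2N(C)-1\bigr)+\bigl(b^+(W)+\dim K(W)-t\bigr).
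\end{align*}
The last term is non-negative by lemma~\ref{lem:cup}.
\end{proof}

This completes the proof of theorem~\ref{thm:main4}.

\begin{proof}[Proof of theorem~\ref{thm:main1}]
We may suppose that $\s(X)<0$. By proposition~\ref{prop:standard}, $X$ has a
standard decomposition. Every positive $N(C)$ is at least $2$, so
theorem~\ref{thm:main4} gives
$$
  b^+(X)\geq\frac32\sum_{N(C)>0}N(C)\geq\frac32\sum_CN(C)=-\frac3{16}\,\s(X).
$$
This is the inequality $\delta(X)\geq0$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:main2}]
The manifolds listed have $T$-structures by~\cite{PP}. Conversely, let $X$ be
simply connected with a $T$-structure, oriented so that $\s(X)\leq0$. If its
intersection form is odd, it is diagonal, by the classification of indefinite
forms and Donaldson's theorem~\cite{Do}. If it is even, then $\s(X)=-16k$ and
$b^+(X)\geq3k$ by theorem~\ref{thm:main1}. So it is the form of the connected
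sum of $k$ copies of $K3$ and $b^+(X)-3k$ copies of $S^2\x S^2$. In both cases
the result follows from Freedman's classification~\cite{Fr}.
\end{proof}

\section{Sums along $3$-tori}
\label{sec:5}

A spin structure on $T^3$ is determined by the parity
$\varphi:\ZZ^3\to\ZZ/2$ of the translations. If $\varphi\neq0$, it extends
over $T^2\x D^2$ whenever the meridian is glued to an odd primitive vector.

If $\varphi=0$, it extends over the exterior $E^\circ$ of a regular fibre in
the rational elliptic surface $E(1)$ (see~\cite{Ki}). Indeed $E^\circ$ is
spin, being half of a $K3$ surface, and it has $\s=-8$. So by Rokhlin's
theorem its boundary cannot have $\varphi\neq0$. We also have
$\chi(E^\circ)=12$ and $b^+(E^\circ)=b_1(E^\circ)=0$.

We call these fillings {\em caps}.

\begin{prop}
\label{prop:cut}
Let $T$ be a $3$-torus in a closed spin $4$-manifold $X$, possibly
disconnected. Then $X$ can be cut along $T$ and closed with two caps in such a
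way that the resulting spin manifold $X'$ has $\delta(X')\leq\delta(X)$.
\end{prop}

\begin{proof}
Let $P$ be the complement of a product neighbourhood of $T$, so that
$\bd P=T_1\sqcup T_2$. Put $K=K(P)\subset H_1(T_1)\oplus H_1(T_2)$, and let
$\Delta=K(T\x[0,1])$ be the antidiagonal. By lemma~\ref{lem:homology}(a),
$$
  b^+(X)=b^+(P)+\dim(K\cap\Delta),\qquad \dim(K\cap\Delta)\geq\dim K-3.
$$

If $\varphi=0$ we attach two copies of $E^\circ$. Then $\s(X')=\s(X)-16$ and
$b^+(X')=b^+(P)+\dim K\leq b^+(X)+3$, as required.

If $\varphi\neq0$ we attach two copies of $T^2\x D^2$, with odd meridians
$\gamma_i\in H_1(T_i)$. Then $\s(X')=\s(X)$ and
$b^+(X')=b^+(P)+\dim(K\cap G)$, where $G=\RR\gamma_1\oplus\RR\gamma_2$. We
must choose the $\gamma_i$ so that $\dim(K\cap G)\leq\dim(K\cap\Delta)$. Note
that the directions of odd primitive vectors are Zariski dense in
$\RR\mathbb{P}^2$.

If $\dim K\geq5$, any choice works. Suppose that $\dim K\leq4$ and that $K$
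contains one of the summands, say $H_1(T_1)$. Then $K=H_1(T_1)\oplus K_2$. We
have $K_2\neq0$, since otherwise three classes in $H^1(P)$ would have non-zero
triple product on $\bd P$. So $\dim(K\cap\Delta)=\dim K_2=1$, and we take
$\gamma_2\notin K_2$.

Suppose finally that $\dim K\leq4$ and that $K$ contains neither summand. If
$K\cap G\neq0$, then either some $\gamma_i$ lies in $K$, or the point
$([\gamma_1],[\gamma_2])$ of $\RR\mathbb{P}^2\x\RR\mathbb{P}^2$ comes from the
projectivization of $K$, which has dimension at most $3$. These points lie in
a proper algebraic subset, so we can arrange that $K\cap G=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main3}]
Apply proposition~\ref{prop:cut} to the tori one at a time. We get
$\delta(X)\geq\sum\delta(\hat P)$, where $\hat P$ is a closed connected spin
manifold obtained from the piece $P$ by attaching caps along linear maps. It
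is enough to show that $\delta(\hat P)\geq0$. This is clear if
$\s(\hat P)\geq0$, so suppose that $\s(\hat P)=-16k$ with $k\geq1$.

In case (a), $\hat P$ has a $T$-structure. Indeed, $T^3$ acts on $T^2\x D^2$.
The $T$-structure of an elliptic surface~\cite{PP} is given near a regular
fibre by translations of the fibres. Near $\bd E^\circ$ we may add to these
the rotation of the base, which gives a collar with a $T^3$-action. Joining
the collars of $P$ and of the caps produces a $T$-structure on $\hat P$. So
theorem~\ref{thm:main1} applies.

In case (b), both kinds of caps have $2\chi+3\s=0$. So $\chi(\hat P)\geq24k$,
and
$$
  b^+(\hat P)=\tfrac12\bigl(\chi(\hat P)+\s(\hat P)\bigr)-1+b_1(\hat P)
  \geq4k-1\geq3k.
$$

In case (c), each cap has signature at least $-8$, so $k\leq4$. By spin
surgeries on loops we may suppose that $b_1(\hat P)=0$, without changing $b^+$
or $\s$. By \cite[corollary C]{LQ}, every closed connected spin $4$-manifold
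with $b_1=0$ and $|\s|\leq64$ satisfies~\eqref{eqn:118}.
\end{proof}

\end{document}
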